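\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\te}{\theta}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Polytropic gas flow with nonlocal heat conduction]{Finite energy solutions for polytropic gas flow\\ with nonlocal heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the global existence of entropy solutions for an inviscid polytropic gas with heat conduction of arbitrarily small fractional order. The result holds for every $\gamma>1$ and all periodic data of finite energy and entropy, vacuum included. Energy is conserved, and the jump conditions are those of the full Euler system. The conductivity must grow exponentially at high temperatures, and the heat flux may have a singular part, confined to points of infinite temperature and to a null set of times. The solutions are strong limits of a centered difference scheme without viscosity, and they decay to a constant state.
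\end{abstract}

\maketitle

\section{Introduction}

We study the flow of an ideal gas that has no viscosity and exchanges heat at a distance. In the mass coordinate $y\in\T=\R/\Z$ the equations are
\begin{align}
& v_t-u_y=0,\label{e1}\\
& u_t+p_y=0,\label{e2}\\
& E_t+(pu)_y=\LL B(\te).\label{e3}
\end{align}
Here $v$ is the specific volume, $u$ the velocity and $\te$ the temperature. The pressure, total energy and entropy are
$$
p=\frac{\te}{v},\qquad E=\frac{u^2}{2}+c_v\te,\qquad S=c_v\log\te+\log v,
$$
where $c_v=1/(\gamma-1)$ and $\gamma>1$. We also put $c_p=c_v+1$. The conduction term is given by
$$
\LL f(y)=\int_\R\frac{f(y+z)-f(y)}{|z|^{1+\s}}\,dz,\qquad 0<\s<\frac12,
$$
and by a function $B\in C^1([0,\infty))$ such that, for some $a>0$,
\begin{equation}\label{eB}
B(0)=0,\qquad B'(\te)\ge a\,e^{a\te}.
\end{equation}
Both $\s$ and $a$ may be arbitrarily small. For example, $B(\te)$ may equal $\varepsilon\te$, with any $\varepsilon>0$, on any prescribed bounded interval.

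For $B=0$ this is the full Euler system. Frid, Holden and Karlsen \cite{FHK} approximated that system by replacing the energy equation with $S_t=S_{yy}$. They obtained global bounded solutions, and decay in the periodic case, under a restriction on the size of the data. In their model the entropy is smooth and known in advance, so shocks do not heat the gas. System \eqref{e1}--\eqref{e3} is also a mathematical model, but it keeps the energy balance and the second law, and its additional term has order less than one. Operators like $\LL$, of various orders, occur in anomalous heat transport and in radiation trapping \cite{DKK,PMB}.

To allow vacuum we prescribe the initial position $x_0(y)$ of the particles, together with $u_0$ and $\te_0$. The function $x_0$ is nondecreasing, $x_0(y+1)=x_0(y)+L$, and $v_0$ is its pointwise derivative. The singular part of $dx_0$ represents vacuum. We assume only that
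\begin{equation}\label{edata}
u_0^2,\ \te_0,\ \log\te_0,\ \log v_0\in L^1(\T),
\end{equation}
and we choose the Galilean frame in which $\int_\T u_0\,dy=0$.

Smooth solutions satisfy $S_t=\LL\Phi(\te)+\Sigma$, where
\begin{gather*}
\Phi(\te)=\int_1^\te\frac{B'(s)}{s}\,ds,\qquad
\Sigma(y,t)=\int_\R\frac{\beta(\te(y,t),\te(y+z,t))}{|z|^{1+\s}}\,dz,\\
\beta(\te,\tilde\te)=\frac{B(\tilde\te)-B(\te)}{\te}-\Phi(\tilde\te)+\Phi(\te)
=\int_\te^{\tilde\te}B'(s)\Big(\frac1\te-\frac1s\Big)ds\ge0.
\end{gather*}
This leads to the following notion of solution. Double integrals in it are taken over $\T\times(0,\infty)$ with respect to $dy\,dt$.

\begin{definition}\label{D:1}
Functions $(x,u,\te)$, together with a Radon measure $\nu\ge0$ on $\T\times[0,\infty)$, form an entropy solution of \eqref{e1}--\eqref{e3} with data $(x_0,u_0,\te_0)$ if the following conditions hold.
\begin{enumerate}
\item[(i)] The function $x(\cdot,t)=x_0+\int_0^tu\,ds$ is nondecreasing, with pointwise derivative $v$. Moreover, $u^2,\te,\log\te,\log v\in L^\infty(0,\infty;L^1(\T))$, and $p$, $pu$, $B(\te)$ are integrable on bounded time intervals.
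\item[(ii)] For all $\phi\in C_0^\infty(\T\times\R)$ and $\zeta\in C_0^\infty(\R/L\Z\times\R)$,
\begin{gather}
\iint (u\phi_t+p\phi_y)+\int_\T u_0\phi(y,0)\,dy=0,\label{w1}\\
\iint \big(u\,\zeta_t(x,t)+(u^2+\te)\,\zeta_x(x,t)\big)+\int_\T u_0\zeta(x_0,0)\,dy=0,\label{w2}\\
\iint \big(E\phi_t+pu\phi_y+B(\te)\LL\phi\big)+\int\LL\phi\,d\nu+\int_\T E_0\phi(y,0)\,dy=0.\label{w3}
\end{gather}
\item[(iii)] For all nonnegative $\phi\in C_0^\infty(\T\times\R)$,
\begin{equation}\label{w4}
\iint \big(S\phi_t+\Phi(\te)\LL\phi+\Sigma\phi\big)+\int_\T S_0\phi(y,0)\,dy\le0.
\end{equation}
\item[(iv)] The measure $\nu$ charges no set $\T\times\{t\}$, and it is concentrated on
$$
Z=\Big\{(y,t):\lim_{r\to0}r^{\s-1}\,\Theta_t([y-r,y+r])=\infty\Big\}.
$$
\end{enumerate}
Here $\Theta_t=c_v^{-1}(E(t)-u(t)^2/2)$ is formed from the weakly continuous representatives of $u$ (in $L^2$) and $E$ (in measures), which exist by (ii) and the first part of (iv). Thus $\Theta_t$ is defined for all $t$ and equals $\te(\cdot,t)\,dy$ for almost all $t$.
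\end{definition}

The image of $dy$ under $x(\cdot,t)$ is the Eulerian density $\rho\,dx$. Condition (i) gives $\rho_t+(\rho u)_x=0$, and \eqref{w2} is the equation $(\rho u)_t+(\rho u^2+\rho\te)_x=0$. In particular, the vacuum carries no pressure.

The measure $\nu$ is the part of $B(\te)$ that sits where $\te=\infty$. By H\"older's inequality, $Z$ has no point at a time when $\Theta_t\in L^{1/\s}(\T)$. Since $B(\te)$ is integrable, $\nu$ is therefore carried by a null set of times. For the same reason $\nu$ vanishes on every open set on which $E$ is bounded. If a solution is bounded and of bounded variation, then $\nu=0$ and $\LL B(\te)$ is an integrable function. Its discontinuities then obey exactly the Rankine--Hugoniot and entropy conditions of the full Euler system.

Our result is the following.

\begin{theorem}\label{T:1}
Let $\gamma>1$ and $0<\s<1/2$, and assume \eqref{eB}. For all data satisfying \eqref{edata} there is a global entropy solution of \eqref{e1}--\eqref{e3}. It is the limit of a subsequence of the approximations defined by the scheme \eqref{scheme} below: for every $T$,
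$$
(u^h,\te^h,S^h)\to(u,\te,S)\ \text{in }L^2(\T\times(0,T)),\qquad p^h\to p\ \text{in }L^1(\T\times(0,T)),
$$
and $v^h\to v$ almost everywhere. For almost all $t$ we have $\int_\T E\,dy=\int_\T E_0\,dy=:c_v\bar\te$, and
\begin{equation}\label{edecay}
\operatorname*{ess\,lim}_{t\to\infty}\int_\T\big(|v-L|+u^2+|\te-\bar\te|\big)\,dy=0.
\end{equation}
\end{theorem}

The isentropic theory \cite{DP,LPS} has been carried over to variable entropy mainly by giving up the energy equation, as in \cite{FHK} and in the work of Lu \cite{Lu} on transported entropy of limited variation. With the energy equation, Liu \cite{Liu} and Temple \cite{Te} need the product of $\gamma-1$ and the total variation to be small. Chen and Dafermos \cite{CD} apply compensated compactness to a special class of thermoelastic media, assuming uniform bounds. We know of no earlier strong convergence theorem for the inviscid ideal gas with its energy equation that assumes neither smallness nor a priori bounds.

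The conduction term is essential for our conclusions. When $B=0$, the time periodic solutions of Temple and Young \cite{TY} rule out both decay and compactness, and the scheme that we use is known to develop persistent oscillations \cite{HL}.

\begin{remark}
Theorem \ref{T:1} does not cover $B=0$, Fourier's law, or conductivities of polynomial growth. We do not know whether $\nu$ can be different from zero. The local energy balance is obtained in the mass coordinate only, since we have no bound for the Eulerian flux $\rho u^3$.
\end{remark}

The proof uses no entropy other than the physical one. Conduction controls only the spatial oscillations of $\te$. We transfer this control to $S$, and then to $u$, by testing the entropy and energy balances with a potential of the momentum equation. This is a nonlinear form of the Shizuta--Kawashima coupling \cite{SK}, carried out with explicit versions of the div--curl lemma \cite{Ta}, in the spirit of \cite{GP}. In Step 3 below we also borrow the product lemma and the monotonicity argument of the theory of viscous compressible flow \cite{Li}. The main remaining danger is that a vanishing mass carries finite kinetic energy through the vacuum. A localized virial identity excludes this. Finally, a comparison of the entropy production with a Riesz potential of the energy locates $\nu$.

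\section{Background results}

We begin with some pointwise inequalities. Put $q=\te^{c_p}$, so that $p=qe^{-S}$, and let $S_\pm=\max\{\pm S,0\}$. Then
\begin{equation}\label{b1}
pS_+\le q,\qquad p\te\le\frac2a\,pS_-+\te^{c_p+1}e^{a\te/2},\qquad p\log_+p\le pS_-+c_p\,p\te.
\end{equation}
For the second inequality, distinguish the cases $S_-\ge a\te/2$ and $S_-<a\te/2$. With $\alpha=1/(1+c_p)$ we have $e^{-\alpha S}=p^\alpha\te^{\alpha-1}$ and $e^{S/c_p}=\te^{c_v/c_p}v^{1/c_p}$. Hence
\begin{equation}\label{b2}
e^{\alpha|S|}\le 1+\te+v+p+1/\te.
\end{equation}
We shall use Young's inequality in the form
\begin{equation}\label{b3}
\xi\eta\le\xi\log_+\xi+e^\eta,\qquad \xi,\eta\ge0.
\end{equation}
By \eqref{eB},
\begin{equation}\label{b4}
\begin{aligned}
\beta(\te,\tilde\te)+\beta(\tilde\te,\te)&=\big(B(\te)-B(\tilde\te)\big)\Big(\frac1{\tilde\te}-\frac1\te\Big)\\
&\ge a\,\frac{(\te-\tilde\te)^2}{\te\tilde\te}\ge a\,(\log\te-\log\tilde\te)^2.
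\end{aligned}
\end{equation}
Also $|\Phi(\te)|\le C|\log\te|$ for $\te\le1$, while $0\le\Phi(\te)\le B(R)+B(\te)/R$ for $\te,R\ge1$.

The operator $\LL$ is the Fourier multiplier $-c_\s|k|^\s$, with $c_\s>0$. The series $\sum_{k\ne0}|k|^{-\s}e^{2\pi ikz}$ represents an integrable function that is continuous for $z\neq0$ and asymptotic to a positive multiple of $|z|^{\s-1}$ at the origin \cite[Ch.~V]{Zy}. Dividing it by $c_\s$ and adding a constant, we obtain a lower semicontinuous function $G\in L^1(\T)$, with $G(0)=\infty$, such that
\begin{equation}\label{green}
G(z)\ge c|z|^{\s-1}\quad(|z|\le1/2),\qquad G*\LL w=w(\T)-w
\end{equation}
for every finite measure $w$ on $\T$.

Next we discretize $\LL$. Let $h=1/N$. We identify an $N$-periodic sequence $(f_j)$ with the function that equals $f_j$ on $[jh,(j+1)h)$, and write
$$
\la f\ra=\int_\T f\,dy,\qquad \Delta_mf=f(\cdot+mh)-f,\qquad
\LL^hf=\sum_{m\ne0}\frac{h}{|mh|^{1+\s}}\,\Delta_mf.
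$$
The operator $\LL^h$ is symmetric, and $\LL^h\phi\to\LL\phi$ uniformly for smooth $\phi$. For $2h\le r\le1$ we put $n=\lfloor r/h\rfloor$ and
$$
f_r=\frac1{2n+1}\sum_{|m|\le n}f(\cdot+mh).
$$
This averaging is symmetric too. For limit functions, $f_r$ denotes the mean over $(y-r,y+r)$. Comparing sums with integrals, we find that
\begin{equation}\label{L1}
|f|\le Ar^{1/2},\quad |\Delta_mf|\le A|mh|^{1/2}\ \text{for all }m
\quad\Longrightarrow\quad |\LL^hf|\le CA\,r^{1/2-\s}.
\end{equation}
This is where $\s<1/2$ is needed. In the same way,
\begin{equation}\label{L2}
\|\Delta_mf_r\|_{L^1}\le C\min\Big\{1,\frac{|mh|}r\Big\}\|f\|_{L^1},\qquad
\|\LL^hf_r\|_{L^1}\le Cr^{-\s}\|f\|_{L^1}.
\end{equation}
The bounds \eqref{L2} also hold for the sum of $n-1$ consecutive translates of $f$ divided by $n$.

Finally, we recall Fatou's lemma for varying measures. Let nonnegative Radon measures $\mu^h$ on $\T\times[0,\infty)$ converge weakly-$*$ to $\mu$, and let $f^h\ge0$ be Borel functions. Let $f(z)$ be the infimum of $\liminf f^{h_k}(z_k)$ over all sequences $(h_k,z_k)\to(0,z)$. Then
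\begin{equation}\label{fatou}
\int f\,d\mu\le\liminf_{h\to0}\int f^h\,d\mu^h.
\end{equation}
Indeed, the continuous functions $g_k(z)=\inf_{h\le1/k,\,z'}\big(\min\{f^h(z'),k\}+k|z-z'|\big)$ increase to a limit that is at least $f$, and $g_k\le f^h$ for $h\le1/k$.

\section{Proof of Theorem \ref{T:1}}

\subsection{Construction of approximate solutions}

We use the semi-discrete form of von Neumann's centered scheme (see \cite{HL}), with the conduction term added. The node $j$ has position $x_j$ and velocity $u_j$, where $x_{j+N}=x_j+L$. The cell between the nodes $j$ and $j+1$ has specific volume $v_j=(x_{j+1}-x_j)/h$, temperature $\te_j$ and pressure $p_j=\te_j/v_j$. We solve
\begin{equation}\label{scheme}
\dot x_j=u_j,\qquad h\dot u_j=p_{j-1}-p_j,\qquad c_v\dot\te_j+p_j\dot v_j=\big(\LL^hB(\te)\big)_j.
\end{equation}
Initially $x_j=x_0(jh)$, while $u_j$ and $\te_j$ are the means of $u_0$ and $\te_0$ over $[jh,(j+1)h)$. The corresponding step functions are denoted by $x^h,u^h,\te^h$, and so on. We drop the superscript in estimates at fixed $h$.

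Define
$$
K_j=\frac{u_j^2+u_{j+1}^2}4,\qquad E_j=K_j+c_v\te_j,\qquad F_j=u_j\,\frac{p_{j-1}+p_j}2,
$$
and $S_j=c_v\log\te_j+\log v_j$. Direct computation gives
\begin{gather}
\dot E+h^{-1}\Delta_1F=\LL^hB(\te),\label{dE}\\
\dot S=\LL^h\Phi(\te)+\Sigma,\qquad \Sigma_j=\sum_{m\ne0}\frac{h}{|mh|^{1+\s}}\,\beta(\te_j,\te_{j+m})\ge0.\label{dS}
\end{gather}
So $\la v\ra$, $\la u\ra$ and $\la E\ra$ are constant, and $\la S\ra$ is nondecreasing. Since $v_j(0)$ is at least the cell mean of $v_0$, Jensen's inequality shows that $S_j(0)$ is at least the cell mean of $S_0$. Consequently there is $M$, independent of $h$, such that for all $t$
\begin{equation}\label{H}
\la v\ra=L,\qquad \la u\ra=0,\qquad \la E\ra\le M,\qquad \la S\ra\ge-M.
\end{equation}
The positive parts of $\log\te$ and $\log v$ are bounded by $\te$ and $v$. Hence
\begin{equation}\label{basic}
\la|\log\te|+|\log v|\ra\le C,\qquad \int_0^\infty\la\Sigma\ra\,dt\le C.
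\end{equation}
For fixed $h$, these bounds keep $u_j$ bounded and keep $v_j,\te_j$ in a compact subset of $(0,\infty)$. Thus \eqref{scheme} has a global solution.

\subsection{Convergence proof}

We fix $T$. From now on, double integrals and norms refer to $Q=\T\times(0,T)$, and $C$ may depend on $T$ but not on $h$ or $r$. We pass to subsequences freely, and a diagonal argument covers all $T$. Steps 1--4 apply to any sequence of solutions of \eqref{scheme} that satisfies \eqref{H}.

\medskip\noindent\emph{Step 1. Consequences of the entropy balance.}
Symmetrizing $\la\Sigma\ra$ and using \eqref{b4}, we get for $m\ge1$
$$
\frac1m\sum_{k=1}^m\|\Delta_k\log\te\|_{L^2}^2\le C(mh)^\s\iint\Sigma.
$$
For any $f$ we have $\|\Delta_mf\|_{L^2}\le\|\Delta_kf\|_{L^2}+\|\Delta_{m-k}f\|_{L^2}$. Averaging over $k$ gives
\begin{equation}\label{logte}
\|\Delta_m\log\te\|_{L^2}^2\le C|mh|^\s\iint\Sigma.
\end{equation}
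The terms $m=1,\dots,N$ of $\Sigma$ alone give $\la\Sigma\ra\ge a(\la\te\ra\la1/\te\ra-1)$. Since $\la\te\ra\ge\exp\la\log\te\ra\ge c$, it follows that $\iint1/\te\le C$.

Given $R>0$, choose $R'\ge2R$ with $B(R')\ge2B(R)$. If $\te\ge R'$ and $\tilde\te\le R$, the left side of \eqref{b4} is at least $B(\te)/(4\tilde\te)$. Therefore
\begin{equation}\label{hot}
\int_0^\infty\big\la \mathbf 1_{\{\te\ge R'\}}B(\te)\,W_R\big\ra\,dt\le C,\qquad
(W_R)_j=\sum_{m\ne0}\frac{h}{|mh|^{1+\s}}\,\frac{\mathbf 1_{\{\te_{j+m}\le R\}}}{\te_{j+m}},
\end{equation}
with $C$ independent of $R$. For $R=2M/c_v$, at least half of the cells have $\te\le R$, so $W_R\ge1/(2R)$. As $B(\te)\ge e^{a\te}-1$, we conclude that
\begin{equation}\label{Bbound}
\iint\Big(B(\te)+e^{a\te}+\frac1\te+|\Phi(\te)|\Big)\le C.
\end{equation}
In particular, $\te$ is bounded in every $L^s(Q)$ with $s<\infty$. For $s\ge1$ we have
$$
|\te^s-\tilde\te^s|\le s\max\{\te,\tilde\te\}^s\min\{1,|\log\te-\log\tilde\te|\}.
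$$
So \eqref{logte} and H\"older's inequality yield
\begin{equation}\label{tereg}
\|\Delta_m\te\|_{L^2}+\|\Delta_mq\|_{L^2}\le C|mh|^{\s/4}.
\end{equation}

\medskip\noindent\emph{Step 2. Estimates for the pressure.}
By \eqref{scheme} and $\la u\ra=0$, there is a periodic potential $\psi$ with
$$
\psi_j-\psi_{j-1}=hu_j,\qquad \dot\psi_j=-p_j,\qquad \la\psi(0)\ra=0.
$$
The energy bound gives $|\Delta_m\psi|\le C|mh|^{1/2}$. Summation by parts gives
\begin{align}
\frac d{dt}\la\psi v\ra&=-\la\te+u^2\ra,\label{iv}\\
\frac d{dt}\la\psi S\ra&=-\la pS\ra+\la\Phi(\te)\LL^h\psi\ra+\la\psi\Sigma\ra,\label{iS}\\
\frac d{dt}\la\psi E\ra&=\la p(K-c_v\te)\ra+\la B(\te)\LL^h\psi\ra.\label{iE}
\end{align}
In \eqref{iE} we used $\la uF\ra=2\la pK\ra$.

The oscillation of $\psi(\cdot,t)$ is bounded and $\la v\ra=L$. Hence \eqref{iv} shows that $|\psi|\le C$, and so $\iint p=-\la\psi(T)\ra\le C$. Also $|\LL^h\psi|\le C$ by \eqref{L1}. Now \eqref{iS} bounds $|\iint pS|$. By \eqref{b1} and \eqref{Bbound} we then obtain, in turn, bounds for the integrals of $pS_+$, $pS_-$, $p\te$ and $p\log_+p$. Finally \eqref{iE} bounds $\iint pK$. Together with \eqref{b2}, this proves
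\begin{equation}\label{pbound}
\iint\big(p|S|+p\te+p\log_+p+pK+e^{\alpha|S|}\big)\le C.
\end{equation}
Thus $p^h$ is equi-integrable. So is $F^h$, by the Cauchy--Schwarz inequality and the bound for $pK$.

For fixed $r$, it follows from \eqref{scheme}, \eqref{dE}, \eqref{dS} and \eqref{L2} that
\begin{equation}\label{BV}
S^h_r,\ E^h_r,\ u^h_r,\ v^h_r\quad\text{are bounded in }L^\infty(Q)\cap BV(Q).
\end{equation}
These four sequences are therefore relatively compact in $L^2(Q)$.

\medskip\noindent\emph{Step 3. Compactness of the entropy.}
We may assume that $p^h\wto\bar p$ in $L^1$, and that $S^h\wto\bar S$ and $q^h\wto\bar q$ in $L^2$. By convexity, $\bar p\log_+\bar p$ and $e^{\alpha|\bar S|}$ are integrable. By \eqref{BV}, $S^h_r\to\bar S_r$ boundedly and in measure.

Repeat the computation \eqref{iS} with $\psi-\psi_r$ in place of $\psi$. This function is $O(r^{1/2})$, so \eqref{L1} gives
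$$
\Big|\iint p^h(S^h-S^h_r)\Big|=\Big|\iint(p^h-p^h_r)S^h\Big|\le Cr^{1/2-\s}.
$$
For fixed $r$ we have $\iint p^hS^h_r\to\iint\bar p\bar S_r$. By \eqref{b3} and Jensen's inequality,
$$
\alpha\,\bar p\,|\bar S_r|\le\bar p\log_+\bar p+\big(e^{\alpha|\bar S|}\big)_r,
$$
and the right side converges in $L^1$ as $r\to0$. Hence $\bar p\bar S_r\to\bar p\bar S$ in $L^1$, and
\begin{equation}\label{pS}
\lim_{h\to0}\iint p^hS^h=\iint\bar p\bar S.
\end{equation}
Next, for smooth $\phi$, \eqref{tereg} shows that
$$
\iint\phi\,q^h(S^h-S^h_r)=\iint\big(\phi q^h-(\phi q^h)_r\big)S^h=O(r^{\s/4}).
$$
Letting $h\to0$ and then $r\to0$, we get $q^hS^h\to\bar q\bar S$ in distributions. This product is bounded in $L^2$, so the convergence is also weak in $L^2$.

For $\lambda\ge1$ let $g=\max\{-\lambda,\min\{\bar S,\lambda\}\}$. Expanding the product and using $p=qe^{-S}$, we obtain from these two limits
\begin{equation}\label{mono}
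\begin{aligned}
\lim_{h\to0}\iint q^h\big(e^{-S^h}-e^{-g}\big)(g-S^h)&=\iint(\bar p-\bar qe^{-g})(g-\bar S)\\
&\le\iint_{\{|\bar S|>\lambda\}}(\bar p+\bar q)|\bar S|=:\varepsilon_\lambda.
\end{aligned}
\end{equation}
Here $\varepsilon_\lambda\to0$ as $\lambda\to\infty$, and the integrand on the left is nonnegative. We draw two conclusions.

First, fix $k\le\lambda$ and $\eta>0$. On the set where $|\bar S|\le k$, $\te^h\ge\eta$ and $|S^h-\bar S|\ge\eta$, the integrand is at least a positive constant depending only on $k$ and $\eta$. Also $|\{\te^h<\eta\}|\le C\eta$. Hence $S^h\to\bar S$ in measure, and so in $L^2$ by \eqref{pbound}.

Second, on $\{S^h<-2\lambda\}$ the integrand is at least $p^h|S^h|/4$, while $p^hS^h_-\le2\lambda p^h$ elsewhere. Hence $p^hS^h_-$ is equi-integrable. By \eqref{b1} and \eqref{Bbound}, the same is true of $p^h\log_+p^h$. Applying \eqref{b3} with $\xi=p^h$ and $\eta=a\te^h(\cdot+mh)/2$, we find that
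\begin{equation}\label{equi}
\text{the family }\big\{p^h\,\te^h(\cdot+mh)\big\}_{h,m}\text{ is equi-integrable.}
\end{equation}

\medskip\noindent\emph{Step 4. Compactness of the velocity.}
Let $|mh|\le r$, and write $\Delta=\Delta_m$ and $u^+=u(\cdot+h)$. As in \eqref{iE},
$$
\frac d{dt}\la\Delta\psi\,\Delta E\ra=\la\Delta u\,\Delta F-\Delta p\,\Delta E\ra+\la\Delta B(\te)\,\LL^h\Delta\psi\ra.
$$
We have $2\la\Delta u\,\Delta F\ra=\la\Delta u\,\Delta(pu)+\Delta u^+\Delta(pu^+)\ra$. For $f=u$ and $f=u^+$ we use the identity
$$
\Delta f\,\Delta(pf)-\tfrac12\Delta p\,\Delta(f^2)=\tfrac12\big(p+p(\cdot+mh)\big)(\Delta f)^2.
$$
With \eqref{L1} this gives
\begin{equation}\label{two}
\frac14\iint\big(p+p(\cdot+mh)\big)\big((\Delta u)^2+(\Delta u^+)^2\big)\le Cr^{1/2-\s}+c_v\iint|\Delta p\,\Delta\te|.
\end{equation}
By \eqref{equi} the products $\Delta p\,\Delta\te$ are equi-integrable. By \eqref{tereg} they tend to zero in measure as $r\to0$, uniformly in $h$ and $m$. So the right side of \eqref{two} is at most $\omega(r)$, where $\omega$ is independent of $h$ and $m$, $\omega(r)\ge r^{1/2-\s}$, and $\omega(r)\to0$ as $r\to0$.

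The weight in \eqref{two} degenerates at the vacuum, and we must remove it. Let $n=\lfloor r/h\rfloor$ and $\ell=nh$. To each $j$ we attach the block of nodes $j+1,\dots,j+n$, with mean position $\hat x$ and mean velocity $\hat u$. We define the following periodic functions of $j$:
\begin{gather*}
\kappa=\frac1{2n}\sum_{i=1}^n(u_{j+i}-\hat u)^2,\qquad
I=\frac1n\sum_{i=1}^n(x_{j+i}-\hat x)(u_{j+i}-\hat u),\\
\hat v=\frac{x_{j+n}-x_{j+1}}\ell,\qquad \hat\te=\frac1n\sum_{i=1}^{n-1}\te_{j+i},\qquad
\hat H=\frac1n\sum_{i=1}^{n-1}\big(\LL^hB(\te)\big)_{j+i},\\
\hat e=\kappa+c_v\hat\te,\qquad P=p_j+p_{j+n},\\
\Pi=2P\kappa+p_j(u_{j+1}-\hat u)^2+p_{j+n}(u_{j+n}-\hat u)^2.
\end{gather*}
Note that
$$
\Pi=\frac1n\sum_{i=1}^n\big(p_j(u_{j+i}-u_{j+1})^2+p_{j+n}(u_{j+i}-u_{j+n})^2\big).
$$
Thus \eqref{two}, \eqref{L2} and \eqref{H} give
\begin{equation}\label{block}
\iint\Pi\le C\omega(r),\quad \iint|\hat H|\le Cr^{-\s},\quad \la\hat v\ra\le L,\quad \ell\sqrt{2\kappa}\le Cr^{1/2}.
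\end{equation}
Also $|I|\le\ell\hat v\sqrt{2\kappa}$. Summing by parts inside the block, we obtain from \eqref{scheme}
\begin{align*}
\dot I&=2\kappa+\hat\te-\ell^{-1}\big(p_j(\hat x-x_{j+1})+p_{j+n}(x_{j+n}-\hat x)\big)\ge2\kappa-\hat vP,\\
\ell\,\frac{d\hat e}{dt}&=p_j(u_{j+1}-\hat u)-p_{j+n}(u_{j+n}-\hat u)+\ell\hat H,\\
\ell\,\frac{d\hat v}{dt}&=u_{j+n}-u_{j+1}.
\end{align*}

We localize the virial inequality to blocks whose energy is large relative to their mass and not small relative to their length. For $0<\delta<1\le R$ put
$$
D=\hat e+\delta\hat v+R,\qquad \chi=\hat e/D.
$$
Multiplying the inequality for $\dot I$ by $\chi$ and integrating by parts in time, we get
\begin{equation}\label{virial}
2\iint\chi\kappa\le Cr^{1/2}+\iint|I\dot\chi|+\iint\chi\hat vP.
\end{equation}
Since $\hat v/D\le1/\delta$ and $\sqrt\kappa\,\delta\hat v\,\hat e/D^2\le\sqrt{\delta\hat v}$, we have
\begin{align*}
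|I\dot\chi|&\le\ell\sqrt{2\kappa}\,\Big(\frac{\hat v}D\Big|\frac{d\hat e}{dt}\Big|+\frac{\delta\hat v\hat e}{D^2}\Big|\frac{d\hat v}{dt}\Big|\Big)\\
&\le\frac1\delta\big(\Pi+Cr^{1/2}|\hat H|\big)+\sqrt{2\delta\hat v}\;|u_{j+n}-u_{j+1}|.
\end{align*}
By \eqref{block} and the energy bound, the integral of this expression is at most $C\omega(r)/\delta+C\sqrt\delta$. Moreover,
$$
\chi\hat vP\le\frac\Pi\delta+\frac{c_v}\delta\,P\hat\te\,\frac{\delta\hat v}{\delta\hat v+R}.
$$
The functions $P\hat\te$ are equi-integrable, uniformly in $h$ and $r$, by \eqref{equi}. The last factor is at most $\min\{1,\hat v/R\}$. We can therefore fix $R=R(\delta)$, independently of $h$ and $r$, so that the last term has integral at most $\delta$. Then \eqref{virial} becomes
$$
\iint\chi\kappa\le C\sqrt\delta+C\omega(r)/\delta.
$$

For the remaining part of $\kappa$ we use
$$
(1-\chi)\kappa\le\delta\hat v+\min\{\kappa,R\}\le\delta\hat v+R^{2/3}\,\Pi^{1/3}\big(p_j^{-1/2}\big)^{2/3}.
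$$
As $p^{-1/2}\le v+1/\te$ is bounded in $L^1$, H\"older's inequality bounds the integral of the right side by $C\delta+CR^{2/3}\omega(r)^{1/3}$. Letting $r\to0$ and then $\delta\to0$, we conclude that $\iint\kappa\to0$ as $r\to0$, uniformly in $h$. Finally,
$$
4\iint\kappa=\sum_{|m|<n}\frac{n-|m|}{n^2}\,\|\Delta_mu\|_{L^2}^2\ge c\,\|u-u_{r/2}\|_{L^2}^2.
$$
Together with \eqref{BV}, this shows that $u^h$ is relatively compact in $L^2(Q)$.

\medskip\noindent\emph{Step 5. Passage to the limit.}
We may assume that $u^h\to u$ in $L^2$, so that $K^h\to u^2/2$ in $L^1$. Then $c_v\te^h_r=E^h_r-K^h_r$ is relatively compact in $L^1$ for each $r$. By \eqref{tereg} and \eqref{Bbound}, $\te^h\to\te$ in every $L^s$ with $s<\infty$, and $\te>0$ almost everywhere. Along a subsequence, $v^h=e^{S^h}(\te^h)^{-c_v}$ converges almost everywhere to $v=e^{\bar S}\te^{-c_v}$. Thus $\bar S=S(v,\te)$. By equi-integrability, $p^h\to p=\te/v$, $F^h\to pu$ and $\Phi(\te^h)\to\Phi(\te)$ in $L^1$. The integrability properties in (i) follow from Fatou's lemma. Since $E^h\to E$ in $L^1$, the total energy is conserved.

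The positions $x^h$ converge to $x=x_0+\int_0^tu\,ds$, which is nondecreasing in $y$. Let $V$ be its pointwise derivative. We claim that $V=v$. For fixed $r$, the functions $v^h_r$ converge boundedly and in measure to
$$
V^{(r)}=\frac{x(y+r,t)-x(y-r,t)}{2r}.
$$
Fatou's lemma gives $v_r\le V^{(r)}$, whence $v\le V$. On the other hand, the computation \eqref{iv} with $\psi-\psi_r$ in place of $\psi$ gives
$$
\iint p^hv^h_r=\iint\te^h+\iint(u^h-u^h_r)u^h+O(r^{1/2}).
$$
Letting $h\to0$ and then $r\to0$, we obtain $\iint pV\le\iint\te=\iint pv$. As $p>0$, the claim follows, and (i) is proved.

Equation \eqref{w1} follows at once from \eqref{scheme}. For \eqref{w2}, observe that
$$
\frac d{dt}\la u\,\zeta(x,t)\ra=\la u\zeta_t+u^2\zeta_x\ra+h\sum_{j=1}^N\te_j\,\frac{\zeta(x_{j+1},t)-\zeta(x_j,t)}{x_{j+1}-x_j}.
$$
The difference quotients are bounded and converge in measure to $\zeta_x(x,t)$, because $x_{j+1}-x_j=hv_j\to0$ in $L^1$. So we can pass to the limit.

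By \eqref{Bbound} and Fatou's lemma, $B(\te^h)\,dy\,dt$ converges weakly-$*$ on $\T\times[0,\infty)$ to $B(\te)\,dy\,dt+\nu$ for some $\nu\ge0$. Then \eqref{dE} gives \eqref{w3}. Inequality \eqref{w4} follows from \eqref{dS}, using Fatou's lemma for $\Sigma^h$ and the fact that $S^h(0)$ dominates the cell means of $S_0$.

\medskip\noindent\emph{Step 6. The measure $\nu$.}
For $J\ge2$ put $r_i=2^{-i}$ and
$$
\Gamma^h_J(y,t)=\sum_{i=2}^Jr_i^{1-\s}\Big(\int_{y-r_i}^{y+r_i}\te^h(y',t)\,dy'\Big)^{-1}.
$$
Take $R=4M/(c_vr_J)$ and $h\le r_J/16$. The cells containing the points $y+mh$ with $r_i/2<|mh|\le r_i-h$ lie in $[y-r_i,y+r_i]$. Those among them with $\te^h\le R$ have total length at least $r_i/2$. Applying the Cauchy--Schwarz inequality to these cells, for each $i$, we get $W_R\ge\Gamma^h_J/4$.

Every weak-$*$ limit point of $\mathbf 1_{\{\te^h\ge R'\}}B(\te^h)$ dominates $\nu$, because the rest of $B(\te^h)$ is at most $\min\{B(\te^h),B(R')\}$. Let $\Gamma_J$ be the lower limit of $\Gamma_J^h$ in the sense of \eqref{fatou}. Then \eqref{hot} gives $\int\Gamma_J\,d\nu\le C$, with $C$ independent of $J$. Hence
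\begin{equation}\label{Gamma}
\Gamma:=\sup_J\Gamma_J<\infty\qquad\nu\text{-almost everywhere.}
\end{equation}

Fix $t\ge0$, and let $\nu_t$ be the restriction of $\nu$ to $\T\times\{t\}$. We show that $\nu_t=0$. By \eqref{w3}, $E$ has one-sided weak-$*$ limits $E(t\pm)$, which are finite measures; we set $E(0-)=E_0$. They satisfy $E(t+)-E(t-)=\LL\nu_t$. By \eqref{green},
$$
\nu_t=\nu_t(\T)-G*\big(E(t+)-E(t-)\big)\in L^1(\T),
$$
so $\nu_t$ is absolutely continuous.

Now let $t_h\to t$, and let $E^*$ be a weak-$*$ limit point of $E^h(t_h)$. Integrating \eqref{dE} over $(0,t_h)$ and using $F^h\to pu$ in $L^1$, we find that
\begin{equation}\label{Estar}
E^*=E(t-)+\LL w\qquad\text{for some measure }0\le w\le\nu_t.
\end{equation}
By \eqref{green}, $G*E^*\le G*E(t-)+\nu_t(\T)$ almost everywhere. Let $y$ be a Lebesgue point of $G*E(t-)$. Since $G*E^*$ is lower semicontinuous, $G*E^*(y)$ is bounded by a constant that does not depend on $E^*$. The lower bound for $G$ then gives
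$$
\sum_{i\ge2}r_i^{\s-1}E^*([y-r_i,y+r_i])\le C(y),
$$
again independently of $E^*$. Since $c_v\te^h\le E^h$, the Cauchy--Schwarz inequality yields $\Gamma_J(y,t)\ge c\,(J-1)^2/C(y)$. Thus $\Gamma(y,t)=\infty$ for almost every $y$. In view of \eqref{Gamma} and the absolute continuity of $\nu_t$, this forces $\nu_t=0$.

By \eqref{Estar} we now have $E^h(t_h)\wto E(t)$ whenever $t_h\to t$. Also $u^h(t_h)\wto u(t)$ in $L^2(\T)$, since $p^h\to p$ in $L^1$. By convexity, every weak-$*$ limit point of $\te^h(t_h)=c_v^{-1}(E^h-K^h)(t_h)$ is at most $\Theta_t$. Therefore
$$
\Gamma(y,t)\ge\sum_{i\ge2}\frac{r_i^{1-\s}}{\Theta_t([y-r_i,y+r_i])}.
$$
Where this series converges, its terms tend to zero, and so $(y,t)\in Z$. With \eqref{Gamma} this proves (iv).

\medskip\noindent\emph{Step 7. Decay.}
The nondecreasing functions $\la S^h(t)\ra$ converge almost everywhere to $\CS(t)=\int_\T S(y,t)\,dy$. So $\CS$ is essentially nondecreasing and bounded. Call its limit $\CS_\infty$. We can choose $t_k\to\infty$ and $h_k\to0$ such that
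$$
\big|\la S^{h_k}(t)\ra-\CS_\infty\big|\le1/k\qquad\text{for }t_k\le t\le t_k+k.
$$
Shift the $k$th approximation in time by $t_k$, and translate it so that the node $j=0$ starts at the origin. The shifted approximations satisfy \eqref{H}, and their initial positions converge along a subsequence by Helly's theorem. Steps 1--5 provide a limit, which we denote by $(x^*,u^*,\te^*)$. It satisfies (i), and it satisfies \eqref{w1} and \eqref{w2} for test functions supported in $t>0$. Its total energy is $c_v\bar\te$ and its total entropy is $\CS_\infty$.

The entropy production of the shifted approximations tends to zero on bounded time intervals. By \eqref{logte}, $\te^*$ depends only on $t$. By \eqref{dS}, $S^*$ then depends only on $y$. From $\int_\T v^*\,dy\le L$ we get $\te^*\ge c>0$. Since $p^*=(\te^*)^{c_p}e^{-S^*}$, the momentum equation shows that, for $\phi\in C^\infty(\T)$, the quantity
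$$
\int_0^T(\te^*)^{c_p}\,dt\,\int_\T e^{-S^*}\phi'\,dy
$$
stays bounded as $T\to\infty$. Hence $S^*$ is constant, and $u^*_t=0$.

The function $x^*(\cdot,0)+tu^*$ is nondecreasing for all $t>0$, so the periodic function $u^*$ is constant. Its mean is zero, so $u^*=0$, and then $\te^*=\bar\te$. Now \eqref{w2} says that the image of $dy$ under $x^*$ has constant density. Thus $v^*=L$, and
$$
\CS_\infty=c_v\log\bar\te+\log L.
$$

We return to the original solution and put $\Lambda(s)=s-1-\log s\ge0$. Conservation of energy gives, for almost every $t$,
$$
\CS_\infty-\CS(t)=\int_\T\Big(\frac{u^2}{2\bar\te}+c_v\Lambda\Big(\frac\te{\bar\te}\Big)+\Lambda\Big(\frac vL\Big)\Big)dy+\Big(1-\frac1L\int_\T v\,dy\Big).
$$
All terms on the right are nonnegative, and the left side tends to zero. For each $\eta>0$ we have $|s-1|\le\eta+C_\eta\Lambda(s)$. This gives \eqref{edecay} and completes the proof. \qed

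\begin{thebibliography}{99}

\bibitem{CD} G.-Q. Chen and C. M. Dafermos, The vanishing viscosity method in one-dimensional thermoelasticity, \emph{Trans. Amer. Math. Soc.} 347 (1995), 531--541.

\bibitem{DKK} A. Dhar, A. Kundu and A. Kundu, Anomalous heat transport in one dimensional systems: a description using non-local fractional-type diffusion equation, arXiv:1911.04457.

\bibitem{DP} R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, \emph{Comm. Math. Phys.} 91 (1983), 1--30.

\bibitem{FHK} H. Frid, H. Holden and K. H. Karlsen, $L^\infty$ solutions for a model of polytropic gas flow with diffusive entropy, arXiv:1009.1458.

\bibitem{GP} F. Golse and B. Perthame, Optimal regularizing effect for scalar conservation laws, \emph{Rev. Mat. Iberoam.} 29 (2013), 1477--1504.

\bibitem{HL} T. Y. Hou and P. D. Lax, Dispersive approximations in fluid dynamics, \emph{Comm. Pure Appl. Math.} 44 (1991), 1--40.

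\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, \emph{Comm. Pure Appl. Math.} 49 (1996), 599--638.

\bibitem{Liu} T.-P. Liu, Solutions in the large for the equations of nonisentropic gas dynamics, \emph{Indiana Univ. Math. J.} 26 (1977), 147--177.

\bibitem{Lu} Y.-G. Lu, Compensated compactness method on non-isentropic polytropic gas flow, arXiv:2004.01842.

\bibitem{PMB} E. Pereira, J. M. G. Martinho and M. N. Berberan-Santos, Photon trajectories in incoherent atomic radiation trapping as L\'evy flights, \emph{Phys. Rev. Lett.} 93 (2004), 120201.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, \emph{Hokkaido Math. J.} 14 (1985), 249--275.

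\bibitem{Ta} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol.~IV}, Pitman, 1979, 136--212.

\bibitem{Te} J. B. Temple, Solutions in the large for the nonlinear hyperbolic conservation laws of gas dynamics, \emph{J. Differential Equations} 41 (1981), 96--161.

\bibitem{TY} B. Temple and R. Young, The nonlinear theory of sound, arXiv:2305.15623.

\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series, Vol.~I}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
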